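\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\rl}{\mathrm{L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\tens}{\mathbin{\overline{\otimes}}}
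\newcommand{\act}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}

\title{\bfseries\boldmath W$^*$-superrigidity for left-right wreath products through abelian normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Berbec showed that the left-right wreath product $\cG=(\Z/n\Z)^{(\Gamma)}\rtimes(\Gamma\times\Gamma)$, $n\in\{2,3\}$, is W$^*$-superrigid for certain amalgamated free products, HNN extensions and groups with positive first $\ell^2$-Betti number $\Gamma$. We give a short proof of this theorem. Whenever $\rl\Lambda\cong\rl\cG$, we find an abelian normal subgroup of $\Lambda$ that generates the canonical Cartan subalgebra, up to unitary conjugacy. Cocycle superrigidity then identifies $\Lambda$. The argument also removes Berbec's bound on the order of the finite subgroups of $\Gamma$.
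\end{abstract}

\section{Introduction and main result}

The von Neumann algebra $\rl\Gamma$ of a countable group $\Gamma$ is a II$_1$ factor exactly when $\Gamma$ is infinite and all its non-trivial conjugacy classes are infinite (i.c.c.). This factor may retain very little of $\Gamma$: by \cite{Co76}, it is the same for all amenable i.c.c.\ groups. The first groups that can be entirely reconstructed from their factors were found by Ioana, Popa and Vaes \cite{IPV10}. Berbec and Vaes \cite{BV12} added the left-right wreath products over hyperbolic groups and free products, and Berbec \cite{Be14} treated three further classes of groups. Later work includes examples with property (T) \cite{CIOS21}, and cocycle twisted left-right wreath products over a class of biexact groups \cite{DV24}.

In this paper we give a shorter proof of the main theorem of \cite{Be14}. We first fix the terminology. A group is \emph{weakly amenable} if the constant function $1$ is a pointwise limit of finitely supported functions with uniformly bounded Herz-Schur norms. A subgroup $\Sigma<\Gamma$ is \emph{malnormal} if $\Sigma\cap g\Sigma g^{-1}$ is trivial for all $g\notin\Sigma$. A pair of subgroups is \emph{malnormal} if both are malnormal and each meets every conjugate of the other trivially. We call $\Gamma_1*_\Sigma\Gamma_2$ \emph{non-degenerate} if $[\Gamma_1:\Sigma]\ge2$ and $[\Gamma_2:\Sigma]\ge3$, and we call $\mathrm{HNN}(\Gamma_0,\Sigma,\theta)$ \emph{non-degenerate} if $\Sigma$ and $\theta(\Sigma)$ are proper subgroups of $\Gamma_0$.

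\begin{definition}
A countable group $\cG$ is \emph{W$^*$-superrigid} if every $*$-isomorphism $\pi:\rl\Lambda\to\rl\cG$, with $\Lambda$ a countable group, has the form
$$\pi(v_s)=\omega(s)\,w\,u_{\delta(s)}\,w^*\qquad(s\in\Lambda)$$
for a group isomorphism $\delta:\Lambda\to\cG$, a character $\omega:\Lambda\to\T$ and a unitary $w\in\rl\cG$. Here $v_s$ and $u_g$ are the canonical unitaries.
\end{definition}

\begin{theorem}\label{thm.main}
Let $\Gamma$ be a countable group of one of the following kinds:
\begin{enumerate}
\item $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ is non-degenerate and $\Sigma$ is malnormal in $\Gamma_1$;
\item $\Gamma=\mathrm{HNN}(\Gamma_0,\Sigma,\theta)$ is non-degenerate and $\{\Sigma,\theta(\Sigma)\}$ is malnormal in $\Gamma_0$;
\item $\Gamma$ is i.c.c., weakly amenable and has positive first $\ell^2$-Betti number.
\end{enumerate}
Let $\Gamma\times\Gamma$ act on $\Gamma$ by $(g,h)\cdot k=gkh^{-1}$ and let $n\in\{2,3\}$. Then $\cG=(\Z/n\Z)^{(\Gamma)}\rtimes(\Gamma\times\Gamma)$ is W$^*$-superrigid.
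\end{theorem}

This is \cite[Theorem 1.2]{Be14}, except that case (3) is proved there under the extra assumption that the finite subgroups of $\Gamma$ have bounded order.

\subsection*{Structure of the proof}

Write $G=\Gamma\times\Gamma$ and $M=\rl\cG=A\rtimes G$, and suppose that $M=\rl\Lambda$. As in \cite{IPV10}, we use the comultiplication $\Delta(v_s)=v_s\otimes v_s$. The proof in \cite{Be14} locates three subalgebras of $M\tens M$, namely $\Delta(A)$, its relative commutant and $\Delta(\rl G)$, and then repeats the proof of \cite[Theorem 8.1]{BV12}. We only need the first and easiest of these steps.

In Section \ref{sec.normalizers} we show that $\Delta(Q)\prec M\tens A$ for every regular amenable $Q\subset M$. This is essentially \cite[Theorems 5.1, 5.2 and Lemma 6.2]{Be14}, and it rests on the same dichotomy theorems of \cite{PV11,Va13}. We reprove it, using one mixing lemma for all three cases.

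The new step is in Section \ref{sec.subgroup}. We prove that
$$\Lambda_0=\{y\in\Lambda\mid A\prec\rl C_\Lambda(y)\}$$
is an abelian normal subgroup of $\Lambda$ and that $\rl\Lambda_0$ is unitarily conjugate to $A$. The idea of extracting large centralizers in $\Lambda$ from the position of $\Delta(A)$ comes from Ioana's ultrapower technique \cite[Theorem 3.1]{Io11}, see also \cite[Theorem 4.1]{DHI16}. That technique produces a decreasing sequence of subgroups. Here the regularity of $A$ yields a single normal subgroup by a direct estimate on Fourier coefficients.

Once $A=\rl\Lambda_0$, the problem belongs to ergodic theory, and in Section \ref{sec.proof} we solve it with Popa's cocycle superrigidity theorem \cite{Po06}. The combination of a Cartan rigidity theorem with cocycle superrigidity is familiar from W$^*$-superrigidity for actions, as in \cite{PV11}, and is used for groups in \cite{CIOS21}.

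Popa's theorem takes the place of the spectral gap theorems for the tensor length deformation in \cite[Section 3]{BV12}. Those theorems require control of the stabilizers of finite subsets of $\Gamma$. Popa's theorem only requires that $\Gamma\times1$ act freely on $\Gamma$. As a result, we need neither the analysis of centralizers in $\Gamma$, nor the relative amenability arguments in \cite[Theorem 5.3 and Section 6]{Be14}, nor the proof of \cite[Theorem 8.1]{BV12}.

\section{Preliminaries}

All von Neumann algebras other than basic constructions and algebras of operators on $\rl^2$-spaces are tracial with separable predual, and all subalgebras are unital. For $x\in\rl\Lambda$ we write $\widehat x(s)=\tau(xv_s^*)$. The $2$-norm of a matrix is the $\ell^2$-sum of the $2$-norms of its entries.

\subsection{Intertwining-by-bimodules}

We say that a bounded sequence $(x_k)$ in $M$ \emph{escapes from} $Q\subset M$ if $\norm{E_Q(ax_kb)}_2\to0$ for all $a,b\in M$. It suffices to check this for $a$ and $b$ in $\norm{\cdot}_2$-total subsets. In particular, a bounded sequence in $B\rtimes\Gamma$ escapes from $B$ if and only if each of its Fourier coefficients tends to $0$ in $\norm{\cdot}_2$.

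\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{thm.intertwining}
Let $P,Q\subset M$, and let $P$ be generated by a group of unitaries $\mathcal V$. The following conditions are equivalent, and we write $P\prec Q$ when they hold.
\begin{itemize}
\item No sequence in $\mathcal V$ escapes from $Q$.
\item There are a normal $*$-homomorphism $\vartheta:P\to\Mat_m(Q)$ and a non-zero partial isometry $w\in\Mat_{1,m}(M)$ with $xw=w\vartheta(x)$ for all $x\in P$.
\end{itemize}
\end{theorem}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $P\prec Q$, then $Q'\cap M\prec P'\cap M$ \cite[Lemma 3.5]{Va07}.
\item[(F2)] Two Cartan subalgebras $A_1,A_2$ of a II$_1$ factor with $A_1\prec A_2$ are unitarily conjugate \cite[Theorem A.1]{Po01}.
\item[(F3)] If $\rl K$ has a non-zero type I summand, then the subgroup of elements of $K$ with a finite conjugacy class has finite index and has a finite commutator subgroup \cite{Ka69,Sm72}. In particular, $K$ is amenable.
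\end{itemize}
Note that (F3) applies when $\rl K\prec A$ with $A$ abelian, because then a summand of $\rl K$ embeds into $\Mat_m(A)$.

Let $B\subset N\subset M$. The inclusion $N\subset M$ is \emph{mixing relative to $B$} if $\norm{E_N(ax_kb)}_2\to0$ whenever $a,b\in M\ominus N$ and $(x_k)$ is a bounded sequence in $N$ that escapes from $B$ inside $N$. For example, $B\rtimes K\subset B\rtimes\Gamma$ is mixing relative to $B$ if $K<\Gamma$ is malnormal. Indeed, for $g,h\notin K$ and $x\in B\rtimes K$, the element $E_{B\rtimes K}(u_gxu_h)$ involves at most one Fourier coefficient of $x$, whose index depends only on $g$ and $h$. The following lemma is a well-known form of \cite[Theorem 3.1]{Po03}.

\begin{lemma}\label{lem.mixing}
Let $N\subset M$ be mixing relative to $B$. If $R\subset M$ satisfies $R\prec N$ and $R\nprec B$, then $\cN_M(R)''\prec N$.
\end{lemma}

\begin{proof}
Put $P=\cN_M(R)''$ and let $w,\vartheta$ witness $R\prec N$. Denote by $E$ the conditional expectation onto $\Mat_m(N)$ and put $d=E(w^*w)$. Choose $x_k\in\cU(R)$ escaping from $B$. Then the entries of $d\vartheta(x_k)=E(w^*x_kw)$ escape from $B$ inside $N$.

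Fix $u\in\cN_M(R)$ and put $y=w^*uw-E(w^*uw)$. We have $y=y\vartheta(1)$ and $\vartheta(x)y=y\vartheta(u^*xu)$ for $x\in R$. Hence
$$\norm{E(y^*dy)}_2=\norm{E(y^*dy)\vartheta(u^*x_ku)}_2=\norm{E(y^*d\vartheta(x_k)y)}_2\to0,$$
and so $dy=0$. The support $q\in\Mat_m(N)$ of $d$ satisfies $wq=w$, so $y=qy=0$. This proves that $w^*Pw\subset\Mat_m(N)$.

The projection $p=ww^*$ lies in $R'\cap M\subset P$. If a sequence $u_k\in\cU(P)$ escaped from $N$, then $\norm{pau_kbp}_2=\norm{E(w^*au_kbw)}_2\to0$ for all $a,b\in P$. The central support $z$ of $p$ in $P$ is in the closed span of $PpP$, so we would get $\norm{z}_2=\norm{zu_kz}_2\to0$, which is absurd.
\end{proof}

\subsection{Relative amenability and the comultiplication}

Following \cite{OP07}, $P\subset M$ is \emph{amenable relative to} $Q\subset M$ if the basic construction $\langle M,e_Q\rangle$ has a $P$-central state that restricts to $\tau$ on $M$. An amenable subalgebra is amenable relative to every $Q$. A subgroup $K<\Gamma$ is \emph{co-amenable} if $\Gamma/K$ carries a $\Gamma$-invariant mean. The next lemma collects easy observations from \cite[Proposition 7.2]{IPV10} and \cite[Proposition 4.1]{BV12}.

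\begin{lemma}\label{lem.comult}
Let $M=\rl\Lambda$ be a II$_1$ factor and define $\Delta:M\to M\tens M$ by $\Delta(v_s)=v_s\otimes v_s$.
\begin{enumerate}
\item We have $\Delta(M)'\cap M\tens M=\C1$.
\item Let $\beta:M\to\Mtil$ be a trace-preserving embedding and $N\subset\Mtil$. If $\beta(M)\nprec N$, then $(\id\otimes\beta)\Delta(M)\nprec M\tens N$.
\item Let $M=B\rtimes\Gamma$ and let $K<\Gamma$ be a subgroup that is not co-amenable. Then $\Delta(M)\nprec M\tens(B\rtimes K)$, and $\Delta(M)$ is not amenable relative to $M\tens(B\rtimes K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Lambda$ is i.c.c., the diagonal conjugation action on $\Lambda^2\setminus\{e\}$ has infinite orbits.

(2) If $\beta(v_{s_k})$ escapes from $N$, then $v_{s_k}\otimes\beta(v_{s_k})$ escapes from $M\tens N$.

(3) As $K$ has infinite index, $M\nprec B\rtimes K$, and (2) gives the first claim. Put $e=e_{B\rtimes K}$ and suppose that $\varphi$ is a $\Delta(M)$-central state on $M\tens\langle M,e\rangle$ extending the trace. The state $T\mapsto\varphi(1\otimes T)$ on $\langle M,e\rangle$ extends the trace and is invariant under all $\Ad v_s$. By the Cauchy-Schwarz inequality, it is $M$-central. The projections $u_geu_g^*$ generate a copy of $\ell^\infty(\Gamma/K)$, on which this state is an invariant mean. This is a contradiction.
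\end{proof}

\subsection{Amalgamated free products and HNN extensions}

\begin{lemma}\label{lem.tree}
Let $\Gamma$ be as in case (1) or (2) of Theorem \ref{thm.main}. Then $\Gamma$ is i.c.c., and neither $\Sigma$ nor any of the vertex groups $\Gamma_i$ is co-amenable. Moreover, $\Gamma_2$ is malnormal in $\Gamma$ in case (1), and $\Sigma$ is malnormal in $\Gamma$ in case (2).
\end{lemma}

\begin{proof}
By non-degeneracy, the Bass-Serre tree is minimal and is not a line. Also, the stabilizer of a vertex fixes no adjacent edge, so $\Gamma$ fixes no end. By ping-pong (see \cite[Section 2]{CM87}), $\Gamma$ contains a non-abelian free group $\mathbb F$ acting freely on the tree. So there is no invariant mean on the vertices or on the edges.

The malnormality assumption says that no $g\neq e$ fixes two edges meeting at a vertex of type $\Gamma_1$ in case (1), or at any vertex in case (2). Thus $g$ cannot fix two vertices of type $\Gamma_2$ in case (1), or two edges in case (2). This is the last claim. It also follows that $g$ has either an axis or a non-empty bounded fixed subtree, and $C_\Gamma(g)$ preserves this set. No finite index subgroup of $\mathbb F$ preserves a line or a bounded subtree, so $C_\Gamma(g)$ has infinite index.
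\end{proof}

\subsection{Cocycle superrigidity}

We need the following case of Popa's theorem. It is obtained by taking $\Gamma\times1$ and $1\times\Gamma$ as the two commuting subgroups in the cited result, which allows atomic base spaces.

\begin{theorem}[{\cite[Corollary 1.2]{Po06}}]\label{thm.popa}
Let $\Gamma$ be non-amenable, let $(X_0,\mu_0)$ be a standard probability space and let $G=\Gamma\times\Gamma$ act on $X_0^\Gamma$ by left-right shifts. Let $L$ be a countable group or $\T$. Every measurable cocycle $c:G\times X_0^\Gamma\to L$ has the form $c(g,x)=\phi(g\cdot x)\rho(g)\phi(x)^{-1}$ a.e., for a homomorphism $\rho:G\to L$ and a measurable map $\phi:X_0^\Gamma\to L$.
\end{theorem}

\section{Cocycles and Gaussian deformation}\label{sec.gaussian}

By \cite{BV97,PT07}, a group $\Gamma$ with positive first $\ell^2$-Betti number is non-amenable and has an unbounded $1$-cocycle $c:\Gamma\to\ell^2_\R(\Gamma)$ for the regular representation $\lambda$. Fix such a cocycle. For $M=B\rtimes\Gamma$ and $t>0$, define $\psi_t:M\to M$ by $\psi_t(bu_g)=e^{-t\norm{c(g)}^2}bu_g$.

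We recall the dilation of $\psi_t$ from \cite{Si10}. The Gaussian algebra $D$ is abelian and is generated by unitaries $W(\xi)$, $\xi\in\ell^2_\R(\Gamma)$, with $W(\xi+\eta)=W(\xi)W(\eta)$ and $\tau(W(\xi))=e^{-\norm\xi^2}$. The action $\sigma_g(W(\xi))=W(\lambda_g\xi)$ of $\Gamma$ on $D$ is mixing, because $\lambda$ is mixing. Put $\Mtil=(D\tens B)\rtimes\Gamma$ and define the trace-preserving embedding
$$\beta_t:M\to\Mtil:\beta_t(bu_g)=W(\sqrt t\,c(g))\,bu_g .$$
Then $E_M\circ\beta_t=\psi_t$.

\begin{lemma}\label{lem.gaussian}
For every $t>0$, the following hold.
\begin{enumerate}
\item We have $\beta_t(M)\nprec M$ inside $\Mtil$.
\item Let $R\subset M$ satisfy $R\nprec B$ and $\inf_{x\in\cU(R)}\norm{\psi_t(x)}_2>0$. Then $\beta_t(\cN_M(R)'')\prec M$ inside $\Mtil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $E_M(W(\xi)\beta_t(u_g)W(\eta))=\exp(-\norm{\xi+\sqrt t\,c(g)+\lambda_g\eta}^2)\,u_g$. So $\beta_t(u_{g_k})$ escapes from $M$ whenever $\norm{c(g_k)}\to\infty$.

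(2) For $d,d'\in D\ominus\C1$ and $x=\sum_gx_gu_g\in M$, we have
$$\norm{E_M(dxd')}_2^2=\sum_g|\tau(d\sigma_g(d'))|^2\,\norm{x_g}_2^2 .$$
As $\sigma$ is mixing, $M\subset\Mtil$ is mixing relative to $B$. The lower bound on $\psi_t=E_M\circ\beta_t$ gives $\beta_t(R)\prec M$. Since $\beta_t$ preserves the $2$-norm of every Fourier coefficient, $R\nprec B$ gives $\beta_t(R)\nprec D\tens B$, and so $\beta_t(R)\nprec B$. Now apply Lemma \ref{lem.mixing} to $\beta_t(R)$.
\end{proof}

The second statement is a variant of the results on normalizers in \cite{Pe09,CP10,Va10}.

\section{Normalizers of amenable subalgebras}\label{sec.normalizers}

From now on, $\Gamma$ is as in Theorem \ref{thm.main}. We use the following two dichotomy theorems.

\begin{theorem}\label{thm.dichotomy}
Let $\cM=\cB\rtimes\Gamma$ be a trace-preserving crossed product. Let $R\subset\cM$ be amenable and put $P=\cN_\cM(R)''$.
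\begin{itemize}
\item {\normalfont\cite[Theorems A and 4.1]{Va13}} In cases (1) and (2), either $R\prec\cB\rtimes\Sigma$, or $P\prec\cB\rtimes\Gamma_i$ for a vertex group $\Gamma_i$, or $P$ is amenable relative to $\cB\rtimes\Sigma$.
\item {\normalfont\cite[Theorem 3.1]{PV11}} In case (3), either $P$ is amenable relative to $\cB$, or there is a $t>0$ with $\inf_{x\in\cU(R)}\norm{\psi_t(x)}_2>0$.
\end{itemize}
\end{theorem}

In \cite{PV11}, the first alternative is the left $P$-amenability of the bimodule associated with the representation. For the regular representation this bimodule is $\rl^2(\cM)\otimes_\cB\rl^2(\cM)$, and by \cite[Proposition 2.4]{PV11} one obtains the formulation above.

\begin{proposition}\label{prop.embed}
Let $M=B\rtimes\Gamma=\rl\Lambda$ be a II$_1$ factor and let $Q\subset M$ be regular and amenable. Then $\Delta(Q)\prec M\tens B$.
\end{proposition}

\begin{proof}
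Put $\cB=M\tens B$ and $\cM=M\tens M=\cB\rtimes\Gamma$. The algebra $R=\Delta(Q)$ is amenable, and $P=\cN_\cM(R)''$ contains $\Delta(M)$. Assume that $R\nprec\cB$.

In cases (1) and (2), Lemmas \ref{lem.comult}(3) and \ref{lem.tree} rule out both alternatives involving $P$, so $R\prec\cB\rtimes\Sigma$. By Lemma \ref{lem.tree}, $\Sigma$ lies in a malnormal subgroup $K$ that is not co-amenable. Lemma \ref{lem.mixing} gives $P\prec\cB\rtimes K$, contradicting Lemma \ref{lem.comult}(3).

In case (3), $P$ is not amenable relative to $\cB$, by Lemma \ref{lem.comult}(3). So we can apply Lemma \ref{lem.gaussian}(2) to $R\subset\cM$. The Gaussian deformation of $\cM$ is $\id\otimes\beta_t:\cM\to M\tens\Mtil$, and we get $(\id\otimes\beta_t)\Delta(M)\prec M\tens M$. This contradicts Lemmas \ref{lem.gaussian}(1) and \ref{lem.comult}(2).
\end{proof}

Put $G=\Gamma\times\Gamma$. Let $M=A\rtimes G$, where $A=\rl^\infty(X)$ and $G\act X$ is a free ergodic probability measure preserving action, and assume that $M=\rl\Lambda$. For $F\subset G$, let $P_F$ be the orthogonal projection onto the closed span of $\bigcup_{g\in F}u_gA$.

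\begin{corollary}\label{cor.tight}
Let $Q\subset M$ be regular and amenable. For every $\eps>0$, there is a finite set $F\subset G$ such that
\begin{equation}\label{eq.tight}
\sum_{s\in\Lambda}|\widehat x(s)|^2\,\norm{v_s-P_F(v_s)}_2^2\le\eps^2\qquad\text{for all }x\in\cU(Q).
\end{equation}
In particular, $\Delta(Q)\prec M\tens A$.
\end{corollary}

\begin{proof}
Write $M=B\rtimes(\Gamma\times1)$ with $B=A\rtimes(1\times\Gamma)$. Call $\xi\in\rl^2(M\tens M)$ \emph{tight} if, for every $\eps>0$, there is a finite $F_1\subset\Gamma$ such that all $\Delta(x)\xi$, $x\in\cU(Q)$, lie within $\eps$ of the range of $1\otimes P_{F_1\times\Gamma}$. The tight vectors form a closed right $(M\tens M)$-submodule.

Let $w,\vartheta$ witness $\Delta(Q)\prec M\tens B$. Since $\Delta(x)ww^*=w\vartheta(\Delta(x))w^*$, approximating $w$ by elements with finite support in $\Gamma\times1$ shows that $ww^*$ is tight. For $u\in\Delta(\cN_M(Q))$, the row $uw$ is again an intertwiner, so $uww^*u^*$ is tight as well. The supremum of these projections commutes with $\Delta(M)$ and so equals $1$. Hence $1$ is tight.

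The same holds with the two copies of $\Gamma$ exchanged. As $P_{F_1\times F_2}=P_{F_1\times\Gamma}P_{\Gamma\times F_2}$, we find a finite $F\subset G$ with $\norm{\Delta(x)-(1\otimes P_F)\Delta(x)}_2\le\eps$ for all $x\in\cU(Q)$. This is \eqref{eq.tight}. Taking $\eps<1$, we see that no sequence in $\Delta(\cU(Q))$ escapes from $M\tens A$.
\end{proof}

\section{The Cartan subalgebra comes from a normal subgroup}\label{sec.subgroup}

We keep the setting $M=A\rtimes G=\rl\Lambda$ of Corollary \ref{cor.tight}. Define
$$\cL=\{K<\Lambda\mid A\prec\rl K\}\qquad\text{and}\qquad S(F,\eps)=\{s\in\Lambda\mid\norm{v_s-P_F(v_s)}_2\le\eps\}.$$
The family $\cL$ is clearly stable under conjugation and under passing to larger subgroups. The next lemma is the key point of the paper.

\begin{lemma}\label{lem.key}
A subgroup $K<\Lambda$ belongs to $\cL$ if and only if there is an $\eps>0$ such that, for every finite $F\subset G$, the set $S(F,\eps)$ is covered by finitely many left cosets of $K$. Consequently, $\cL$ is stable under finite intersections and under passing to finite index subgroups.
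\end{lemma}

\begin{proof}
Assume that the covering condition holds for $\eps$. Applying Corollary \ref{cor.tight} to $Q=A$ and $\eps/2$, we find a finite $F$ with $\sum_{s\in S(F,\eps)}|\widehat x(s)|^2\ge3/4$ for all $x\in\cU(A)$. Take a finite $T\subset\Lambda$ with $S(F,\eps)\subset TK$. Then $\sum_{t\in T}\norm{E_{\rl K}(v_t^*x)}_2^2\ge3/4$ for all $x\in\cU(A)$, so $A\prec\rl K$.

Conversely, let $w=(w_1,\ldots,w_m)$ and $\vartheta$ witness $A\prec\rl K$. For $u\in\cN_M(A)$, so do $uw$ and $\vartheta\circ\Ad u^*$. Since $\cN_M(A)$ spans a dense subspace of $\rl^2(M)$, we may assume that $\tau(w_j)\neq0$ for some $j$. Put $\eps=|\tau(w_j)|/3$.

Fix a finite $F\subset G$. Choose a finite $T\subset\Lambda$ such that each $u_gw$, $g\in F$, is within $\eps/|F|$ in $\norm{\cdot}_2$ of a row whose entries are supported on $T$. Let $s\in S(F,\eps)$ and write $P_F(v_s)=\sum_{g\in F}u_ga_g$, where $a_g=E_A(u_g^*v_s)$ has norm at most $1$. Then
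$$\Bigl\Vert v_sw-\sum_{g\in F}u_gw\,\vartheta(a_g)\Bigr\Vert_2=\norm{(v_s-P_F(v_s))w}_2\le\eps .$$
The $\vartheta(a_g)$ are contractions in $\Mat_m(\rl K)$. So $v_sw_j$ is within $2\eps$ of an element supported on $TK$. But the Fourier coefficient of $v_sw_j$ at $s$ is $\tau(w_j)$, which has modulus $3\eps$. Therefore $s\in TK$.

For the last claim, note that $S(F,\eps)$ decreases with $\eps$, and that a left coset of $K_1$ meets a left coset of $K_2$ in at most one left coset of $K_1\cap K_2$.
\end{proof}

\begin{theorem}\label{thm.subgroup}
The set $\Lambda_0=\{y\in\Lambda\mid C_\Lambda(y)\in\cL\}$ is an abelian normal subgroup of $\Lambda$, and $\rl\Lambda_0$ is unitarily conjugate to $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.key}, $\Lambda_0$ is a normal subgroup.

\medskip\noindent\textbf{Step 1: $A\prec\rl\Lambda_0$.} Put $\Lambda_1=\{(p,q)\in\Lambda^2\mid pq^{-1}\in\Lambda_0\}$. We claim that
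\begin{equation}\label{eq.commutant}
\Delta(A)'\cap M\tens M\subset\rl\Lambda_1 .
\end{equation}
The computation is the one behind \cite[Proposition 7.2]{IPV10}. Let $y\notin\Lambda_0$ and choose $x_k\in\cU(A)$ escaping from $\rl C_\Lambda(y)$. For $p,q\in\Lambda$, the set $\{s\mid y^{-1}sp=sq\}$ is empty or a right coset of $C_\Lambda(y)$. Hence
$$\norm{E_{\Delta(M)}\bigl((v_y^*\otimes1)\Delta(x_k)z\bigr)}_2\to0$$
for $z=v_p\otimes v_q$, and then by density for all $z\in M\tens M$. If $z$ commutes with $\Delta(A)$, the left side equals $\norm{E_{\Delta(M)}((v_y^*\otimes1)z)}_2$ for all $k$. So $\widehat z(ys,s)=0$ for all $s\in\Lambda$, which proves \eqref{eq.commutant}.

By Corollary \ref{cor.tight}, $\Delta(A)\prec M\tens A$. Using (F1) and \eqref{eq.commutant}, we get $1\otimes A\prec\rl\Lambda_1$. If $x_k\in\cU(A)$ escaped from $\rl\Lambda_0$, then $1\otimes x_k$ would escape from $\rl\Lambda_1$, because every coset of the form $(p,q)\Lambda_1(p',q')$ meets $\{e\}\times\Lambda$ in a coset of $\{e\}\times\Lambda_0$. So $A\prec\rl\Lambda_0$.

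\medskip\noindent\textbf{Step 2: $\Lambda_0$ is amenable.} Let $K<\Lambda_0$ be finitely generated. By Lemma \ref{lem.key}, $A\prec\rl C_\Lambda(K)$. By (F1), we get $\rl K\prec A'\cap M=A$. So $K$ is amenable by (F3).

\medskip\noindent\textbf{Step 3: $\Lambda_0$ is abelian.} Now $\rl\Lambda_0$ is regular and amenable. We apply Corollary \ref{cor.tight} to the unitaries $v_s$, $s\in\Lambda_0$. For every $\eps>0$, we obtain a finite $F$ with $\Lambda_0\subset S(F,\eps)$. In particular, $\rl\Lambda_0\prec A$. Moreover, by Lemma \ref{lem.key}, for every $y\in\Lambda_0$ finitely many left cosets of $C_\Lambda(y)$ cover $\Lambda_0$. So all conjugacy classes of the group $\Lambda_0$ are finite. By (F3), $[\Lambda_0,\Lambda_0]$ is finite. It is also normal in the i.c.c.\ group $\Lambda$, and hence trivial.

\medskip\noindent\textbf{Step 4: conclusion.} Suppose that $y\in\Lambda$ has a finite orbit under conjugation by $\Lambda_0$. Then $C_\Lambda(y)$ contains a finite index subgroup of $\Lambda_0$. By Step 1 and Lemma \ref{lem.key}, $y\in\Lambda_0$. Thus $\rl\Lambda_0$ is maximal abelian, and so it is a Cartan subalgebra of $M$. We conclude by Step 1 and (F2).
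\end{proof}

\section{Proof of the main result}\label{sec.proof}

Put $H=\Z/n\Z$ and $X=\widehat H^{\,\Gamma}$, so that $A=\rl H^{(\Gamma)}=\rl^\infty(X)$ and $M=\rl\cG=A\rtimes G$. Since $\Gamma$ is i.c.c., every non-trivial element of $G$ moves infinitely many points of $\Gamma$. So $G\act X$ is essentially free. The diagonal actions of $G$ on $X^k$ are left-right shifts with base $\widehat H^k$, and they are ergodic.

We identify $\rl\Lambda$ with $M$ through the given isomorphism $\pi$. We are free to conjugate all the $v_s$ by a fixed unitary, changing $\Delta$ accordingly. So by Theorem \ref{thm.subgroup}, we may assume that $A=\rl\Lambda_0$ for an abelian normal subgroup $\Lambda_0$. We write $\T\Lambda=\{\zeta v_s\mid\zeta\in\T,\ s\in\Lambda\}$.

The first lemma is Popa's deduction of orbit equivalence superrigidity from cocycle superrigidity (compare \cite[Corollary 1.3]{Po06}).

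\begin{lemma}\label{lem.oe}
After conjugating the $v_s$ by an element of $\cN_M(A)$, we have $u_g=a_gv_{s_g}$ for all $g\in G$, with $a_g\in\cU(A)$ and $s_g\in\Lambda$.
\end{lemma}

\begin{proof}
The automorphisms $\Ad v_s$ of $A$ define a measure preserving action $*$ of $\Lambda/\Lambda_0$ on $X$. It is essentially free because $A$ is maximal abelian. It has the same orbits as $G$, since both orbit relations are the equivalence relation of the Cartan inclusion $A\subset M$ \cite{FM75}. Define the cocycle $c$ by $g\cdot x=c(g,x)*x$, and take $\phi$ and $\rho$ as in Theorem \ref{thm.popa}. The map $\Psi(x)=\phi(x)^{-1}*x$ satisfies $\Psi(g\cdot x)=\rho(g)*\Psi(x)$.

Take a non-null set $Y$ on which $\phi$ is constant. Then $\Psi$ is injective on $Y$, so the translates of $Y$ by $\ker\rho$ are essentially disjoint. Thus $\ker\rho$ is finite, and hence trivial because $G$ is i.c.c. If $\Psi(x)=\Psi(x')$, then $x'=g\cdot x$ for some $g$, and $\rho(g)$ fixes $\Psi(x)$. By freeness, $g=e$. So $\Psi$ is essentially injective and belongs to the full group of the orbit relation.

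Let $w\in\cN_M(A)$ implement $\Psi$, and let $s_g$ be a lift of $\rho(g)$. Then $wu_gw^*v_{s_g}^*$ commutes with $A$ and so belongs to $A$. It remains to replace $v_s$ by $w^*v_sw$.
\end{proof}

In particular, the automorphisms $\sigma_g=\Ad u_g$ of $A$ come from an action of $G$ by automorphisms of $\Lambda_0$. We may therefore identify $X$ with the compact abelian group $\widehat{\Lambda_0}$, written additively. Then $G$ acts on $X$ by group automorphisms, and $\Delta(f)(x,y)=f(x+y)$ for $f\in A$.

The second half of the next proof is a commutative version of the vanishing theorem for symmetric $2$-cocycles in \cite[Theorem 3.3]{IPV10}.

\begin{lemma}\label{lem.G}
There is a unitary $f\in A$ such that $f^*u_gf\in\T\Lambda$ for all $g\in G$.
\end{lemma}

\begin{proof}
The unitaries $\Omega_g=\Delta(u_g)(u_g\otimes u_g)^*$ belong to $A\tens A$, since they are given by
$$\Omega_g(x,y)=a_g(x+y)\,\overline{a_g(x)}\;\overline{a_g(y)} .$$
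They satisfy $\Omega_{gh}=\Omega_g(\sigma_g\otimes\sigma_g)(\Omega_h)$, so they form a $\T$-valued cocycle for $G\act X^2$. By Theorem \ref{thm.popa}, there are a Borel function $\Omega:X^2\to\T$ and a character $\chi$ of $G$ with $(\sigma_g\otimes\sigma_g)(\Omega)=\chi(g)\,\Omega\,\Omega_g$. Equivalently,
\begin{equation}\label{eq.conj}
\Delta(u_g)=\overline{\chi(g)}\;\Omega^*(u_g\otimes u_g)\,\Omega .
\end{equation}

Define unitaries $U_x$ on $\rl^2(X)$ by $(U_x\xi)(z)=\Omega(x,z)\xi(x+z)$. Then
$$(U_xU_y\xi)(z)=\Phi(x,y,z)\,\xi(x+y+z),\quad\text{where}\quad\Phi(x,y,z)=\Omega(x,z)\,\Omega(y,x+z).$$
The diagonal action of $g$ multiplies $\Phi$ by $\chi(g)^2a_g(x+y+z)\overline{a_g(x)a_g(y)a_g(z)}$, which is symmetric in $x$ and $y$. So $\Phi(x,y,z)/\Phi(y,x,z)$ is $G$-invariant, and by ergodicity it is a.e.\ equal to a constant $\kappa$. Thus $U_xU_y=\kappa U_yU_x$ for a.e.\ $(x,y)$.

Let $\cE$ be the essential range of $x\mapsto U_x$ in the unitary group of $\rl^2(X)$, with its Polish strong topology. By continuity, $UV=\kappa VU$ for all $U,V\in\cE$. Taking $U=V$ gives $\kappa=1$, so $\cE$ generates an abelian von Neumann algebra. This algebra contains $\int U_x\,dx$, which is the non-zero Hilbert-Schmidt operator with kernel $(z,y)\mapsto\Omega(y-z,z)$. It therefore contains a non-zero projection of finite rank, and $\cE$ has a common unit eigenvector $f$. So there is a measurable $h:X\to\T$ with
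$$\Omega(x,z)f(x+z)=h(x)f(z)\qquad\text{for a.e.\ }(x,z).$$
Taking absolute values shows that $|f|$ is constant. Hence $f\in\cU(A)$ and $\Omega\Delta(f)=h\otimes f$. By \eqref{eq.conj},
$$\Delta(f^*u_gf)=\overline{\chi(g)}\;h^*u_gh\otimes f^*u_gf .$$
View the Fourier coefficients of both sides as $\Lambda\times\Lambda$ matrices. The matrix on the left is diagonal and the matrix on the right has rank one. So $f^*u_gf$ has exactly one non-zero Fourier coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $a\in A$ be the canonical unitary of a generator of the copy of $H$ at $e\in\Gamma$, and let $A_e$ be the $n$-dimensional algebra that it generates. The diagonal subgroup $G_e<G$ acts on $\Gamma$ by conjugation. Since $\Gamma$ is i.c.c., every finite index subgroup of $G_e$ has infinite orbits on $\Gamma\setminus\{e\}$, so its fixed point algebra in $A$ is $A_e$.

Let $\Lambda_e$ be the subgroup of elements of $\Lambda_0$ with a finite $G_e$-orbit. By the previous paragraph, $\rl\Lambda_e\subset A_e$. Conversely, the elements of $A_e$ are $G_e$-invariant, so they are supported on $\Lambda_e$. Thus $A_e=\rl\Lambda_e$, and $\Lambda_e$ is cyclic of order $n$. Let $s$ be a generator. Both $a$ and $v_s$ generate $A_e$ and have the $n$-th roots of unity as their spectrum. So $v_s$ is obtained from $a$ by a permutation of these roots. For $n\le3$, every such permutation has the form $z\mapsto\zeta z^{\pm1}$. Hence $a\in\T\Lambda$.

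Take $f$ as in Lemma \ref{lem.G}. It commutes with $a$, and $\cG$ is generated by $G$ and the copy of $H$ at $e$. We conclude that
$$f^*u_\gamma f=\omega_0(\gamma)\,v_{\delta_0(\gamma)}\qquad\text{for all }\gamma\in\cG,$$
where $\delta_0:\cG\to\Lambda$ is a homomorphism and $\omega_0$ is a character of $\cG$. The unitaries on the left form an orthonormal basis of $\rl^2(M)$, so $\delta_0$ is bijective. Undoing the unitary conjugations made along the way, we see that $\pi$ has the required form, with $\delta=\delta_0^{-1}$ and $\omega=\overline{\omega_0\circ\delta}$.
\end{proof}

\end{document}
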